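\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ap}{\mathcal{A}^p}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isomorphisms of moduli on elliptic fibrations]{Slope stability and isomorphisms of moduli on elliptic fibrations}
\author{Claude}
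\date{Autonomous unpublished manuscript}

\keywords{elliptic fibrations, slope stability, polynomial stability, Fourier-Mukai transforms.}
\subjclass[2020]{Primary 14J60; Secondary 14D20, 14F08, 14J30}

\begin{abstract}
We show that a relative Fourier-Mukai transform between elliptic fibrations of any dimension preserves slope stability, for a large class of polarisations, once the fibre slope is far enough from that of the kernel. Nothing is assumed about restrictions to the generic fibre. The bound is linear in the discriminant, and its constant is optimal in every rank at least two. As a first application, we identify entire Gieseker moduli spaces on elliptic threefolds with moduli of polynomial stable complexes. This extends an open immersion stated by Lo, which we show to fail without a bound of this kind. As a second application, we extend an isomorphism of Bridgeland-Maciocia from connected components in rank one to entire moduli spaces in any rank.
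\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:X\to S$ be an elliptic fibration, $Y$ a relative moduli space of stable sheaves of rank $a$ and degree $b$ on its fibres, and $\Psi:D(X)\to D(Y)$ the associated Fourier-Mukai transform. It is natural to ask which moduli problem on $X$ corresponds to a given moduli of stable sheaves on $Y$.

On surfaces, Bridgeland \cite{Br} used $\Psi$ to compare moduli of stable sheaves with Hilbert schemes of points. On threefolds, Bridgeland-Maciocia \cite[Theorem 1.4]{BM} identified each connected component of the moduli of rank-one torsion-free sheaves, after a large twist, with a component of a moduli of stable sheaves. Lo \cite[Theorem 3.1]{Lo1} considered fibre slopes below $b/a$, where complexes appear. He stated that $\Psi$ embeds a moduli of polynomial semistable complexes on a threefold as an open substack of a moduli of Gieseker stable sheaves, and Chuang-Lo \cite{CL} carried the statement over to higher dimensions. All these works obtain stability on $Y$ from the following property of the objects on $X$:
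\begin{itemize}
\item[(P)] the restriction to a general fibre is a stable sheaf, up to shift.
\end{itemize}

More is known on surfaces. Lo-Martinez \cite{LM} described the action of $\Psi$ on a class of geometric Bridgeland stability conditions on Weierstrass surfaces. Yoshioka \cite{Yo} proved that Gieseker semistability is preserved after a large twist, for polarisations so close to the fibre class that semistable sheaves are semistable on the generic fibre. On certain Weierstrass threefolds, Lo \cite{Lo2} dispensed with (P) by comparing slope stability with a new notion, limit tilt stability, up to modifications in codimension 2.

\subsection{Overview of results}

We first observe in Proposition \ref{pro-counter} that \cite[Theorem 3.1]{Lo1} is false as stated: on every elliptic threefold, some stable vector bundles with property (P) have transforms with torsion. A numerical hypothesis is therefore needed. We find such a hypothesis, and show that under it property (P) can be removed and the open immersion extended to an isomorphism.

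Our main result is Theorem \ref{thm-main}. It holds in any dimension $n$, for any polarisation $\omega$ on $X$ that is admissible in the sense of Definition \ref{def-adm}. Admissibility does not depend on a Chern character. It holds for every polarisation on a surface, for every polarisation on a Weierstrass threefold of relative Picard number one, and for $H+s\pi^\ast A$ on any fibration, where $H,A$ are ample and $s\gg0$. For a Chern character $v$ of rank $\pm r$ and fibre slope $\mu(v)$, we require $m=|\mu(v)-b/a|$ to exceed a constant independent of $v$, and to satisfy
\[
 m>\frac{\max\{r-1,1\}}{r}\,q(v).
\]
Here $q$ is a discriminant, equal to $\frac12(\ch_1^2-2\ch_0\ch_2)\cdot\pi^\ast\pi_\ast\omega^{n-1}$ when the relative Picard number is one. We then compare slope stability on $X$ and on $Y$ in both directions. If $r$ is prime to $c_1(v)\omega^{n-1}$, the result is an isomorphism onto the \emph{entire} Gieseker moduli stack on $Y$.

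On threefolds, Theorem \ref{thm-poly} identifies the source of this isomorphism with a moduli of polynomial stable complexes. It contains Lo's stack, with (P) no longer imposed, as an open substack. If (P) is kept, Theorem \ref{thm-P} proves Lo's statement for arbitrary polynomial stabilities of the types he considers, in the larger range $b/a-\mu(v)>q(v)/r$. For fibre slopes above $b/a$, Theorem \ref{thm-sheaves} gives isomorphisms between entire moduli of stable torsion-free sheaves on $X$ and on $Y$.

Section \ref{sec-ex} shows that both numerical bounds are optimal for every $r\geq2$, and that admissibility cannot be dropped. When strictly slope semistable objects exist we prove two implications but no isomorphism; Gieseker semistability is not always preserved in that case.

\subsection{Notation}

We work over $\mathbb C$ and take Chern characters in rational cohomology. We write $N^1$ and $N_1$ for the real vector spaces of numerical classes of divisors and curves, and often omit pullbacks from $S$. The category $\Coh_{\leq i}(X)$ consists of sheaves of dimension at most $i$, and $\Coh_{\geq i+1}(X)$ of sheaves with no nonzero subsheaf of that kind. Angle brackets denote extension closure. Slope semistable sheaves are torsion-free by convention. We regard moduli of complexes as substacks of Lieblich's stack of universally gluable complexes \cite{Li}; a Fourier-Mukai transform induces an isomorphism of these ambient stacks.

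\subsection{Polynomial stability on threefolds}\label{sec-poly}

We only use polynomial stabilities \cite{Ba} with heart $\Ap=\langle\Coh_{\leq1}(X),\Coh_{\geq2}(X)[1]\rangle$. Let $\omega$ be the ample class in the definition of such a stability. The two leading terms of the central charge show that objects of nonzero rank with distinct $\omega$-slopes have phases ordered as their slopes. They also show that an object with 2-dimensional support has larger phase than any object of nonzero rank. Hence, for $E\in\Ap$ of nonzero rank:
\begin{itemize}
\item[(S1)] If $E$ is semistable, then $H^{-1}(E)$ is slope semistable.
\item[(S2)] Suppose $H^{-1}(E)$ is slope stable. Then $E$ is stable provided its nonzero subobjects in $\Coh_{\leq1}(X)$ have smaller phase than $E$, and the nonzero quotients of $H^0(E)$ have larger phase.
\end{itemize}

As in \cite[Section 3.1]{Lo1}, let $\sigma,\sigma^\ast$ be stabilities of types V2 and V3, such as PT-stability and its dual. The objects of class $v$ and nonzero rank that are semistable for both form an open substack $\MM^{\sigma,\sigma^\ast}(v)$, in which (P) defines an open substack $\MM^{\sigma,\sigma^\ast,P}(v)$. For such an object $E$, the sheaf $H^0(E)$ is 0-dimensional and $\Hom(\Coh_{\leq1}(X),E)=0$. These objects form a bounded family (see \cite[Section 4.1]{CL}). None of these facts involves $\Psi$.

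\section{Slopes and Fourier-Mukai transforms}

\subsection{Outline of strategy}

We choose a polarisation on $Y$ whose component in the fibre direction grows like $m^2$. Bogomolov's inequality then shows that, if $\Psi E$ is a slope semistable sheaf, the slopes of $H^{-1}(E)$ lie below those of $H^0(E)$, with a gap proportional to $m$. This is Proposition \ref{pro-gap}. When the discriminant is small compared with $m$, the gap forces one of the two cohomology sheaves to vanish in codimension 1. Slope estimates for the cohomology sheaves of a transform were used on abelian threefolds by Maciocia-Piyaratne \cite{MP}, and polarisations on the two sides of $\Psi$ were matched numerically in \cite{Lo2,LM}.

\subsection{The transforms, and a counterexample}

Throughout, $\pi:X\to S$ and $\hat\pi:Y\to S$ are flat morphisms of smooth projective varieties whose general fibres are smooth curves of genus one, and $n=\dim X\geq2$. We are given integral functors $\Psi:D(X)\to D(Y)$ and $\Phi:D(Y)\to D(X)$ with $\Phi\Psi\cong[-1]$ and $\Psi\Phi\cong[-1]$. Their kernels are sheaves on $X\times_SY$, flat over both factors.

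Let $f$ be the fibre class, $d(E)=c_1(E)f$ the fibre degree and $\mu(E)=d(E)/\rk E$ the fibre slope. We assume that there are integers $a>0$, $b$, $c$ such that
\begin{equation}\label{eq-rd}
\rk\Psi E=a\rho(E),\qquad d(\Psi E)=-c\rho(E)-\tfrac1a\rk E,\qquad\text{where }\rho:=d-\tfrac ba\rk.
\end{equation}
This includes the transforms of \cite{Br,BM} used in \cite{Lo1}, and those of smooth Weierstrass fibrations of any dimension \cite[Chapter 6]{BBH}.

For $i=0,1$, let $W_i$ be the category of sheaves $E$ on $X$ such that $\Psi E[i]$ is a sheaf. Call a sheaf \emph{vertical} if it vanishes on the generic fibre. The Harder-Narasimhan (HN) filtration of a torsion-free sheaf on the generic fibre extends uniquely to a filtration on $X$ with torsion-free factors, which we call the \emph{generic factors}. We use the following standard facts and their analogues on $Y$; see \cite[Section 6]{Br} and \cite[Lemmas 2.5, 2.6, 2.8]{Lo1}.
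\begin{itemize}
\item $(W_0,W_1)$ is a torsion pair, and $\Psi$ identifies $\Ac:=\langle W_0,W_1[1]\rangle$ with $\Coh(Y)$. The functor $\Psi$ commutes with twists from $S$ and preserves the image in $S$ of the support.
\item A sheaf of positive rank has $\rho>0$ if it is in $W_0$, and $\rho\leq0$ if it is in $W_1$. Torsion sheaves in $W_1$ are vertical. A torsion-free sheaf whose generic factors all have $\rho\leq0$ is in $W_1$.
\item $W_0$ contains the 0-dimensional sheaves, and all large ample twists of any given sheaf.
\end{itemize}

\begin{pro}\label{pro-counter}
There is a vector bundle $V\in W_1$ with property (P) and $\mu(V)<b/a$ whose transform has torsion. If $n=3$, then $V[1]$ is $\sigma$-stable and $\sigma^\ast$-stable for a suitable choice of ample class.
\end{pro}

\begin{proof}
Apply $\Phi$ to a high power of an ample line bundle, and twist down. This gives a vector bundle $U$ of rank at least $n$ with property (P) and $\mu(U)<b/a$. Let $Z\subset X$ be the preimage of a nonzero effective divisor on $S$, and $M$ a high power of an ample line bundle on $Z$. Then $M\in W_0$, and a general section of $U^\ast\otimes M$ vanishes nowhere on $Z$. We obtain an exact sequence
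\begin{equation}\label{eq-elem}
0\to V\to U\to M\to0
\end{equation}
with $V$ locally free and $V,U\in W_1$. So $\Psi M$ is a nonzero torsion subsheaf of $\Psi V[1]$.

Since $V$ has property (P), it is slope stable for some polarisation \cite[Lemma 2.1]{BM}. If $n=3$, then $\Ext^1(\Coh_{\leq1}(X),V)=0$ by local freeness, and (S2) applies.
\end{proof}

\begin{remark}
The extension \eqref{eq-elem} contradicts the vanishing in \cite[Theorem 2.19]{Lo1} and in its analogue in \cite[Section 3]{CL}. In Step 5 of the proof in \cite{Lo1}, the derived and ordinary restrictions of a transform to a fibre are identified using generic flatness over a curve in $S$. That identification needs flatness over $S$ itself. We do not use these vanishing statements or their consequences.
\end{remark}

\subsection{Polarisations}

Let $\gamma\in N_1(S)$ be a positive multiple of $A^{n-2}$, where $A$ is an ample $\RR$-divisor on $S$. The lemmas of this subsection apply to both $X$ and $Y$.

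\begin{lemma}\label{lem-hodge}
If $\xi\in N^1(X)$ and $\xi f=0$, then $\xi^2\gamma\leq0$, with equality only if $\xi\in\pi^\ast N^1(S)$. The classes $L\gamma$ with $L\in N^1(X)$ are exactly the curve classes whose pushforward lies in $\RR\gamma$.
\end{lemma}

\begin{proof}
Write $A$ as a positive combination of very ample classes and expand $A^{n-2}$. Each term of $\xi^2\gamma$ is nonpositive, by the Hodge index theorem on the preimage of a general complete intersection curve. For the case of equality we may therefore assume $A$ very ample. Subtracting a pullback, we may also assume $\pi_\ast(\xi H)=0$ for a fixed ample $H$. We show $\xi=0$ by induction on $n$, the case $n=2$ being the Hodge index theorem.

Let $S'\in|A|$ be general and $U=S\setminus S'$. By induction $\xi$ vanishes on $\pi^{-1}S'$. So it comes from $H^2_c(\pi^{-1}U,\RR)$, which is dual to $H^{2n-2}(\pi^{-1}U,\RR)$. Since $U$ is affine, Artin vanishing says that a constructible sheaf on $U$ has no cohomology above the dimension of its support. By the Leray spectral sequence, the last group is zero if $n\geq4$. If $n=3$, it is $H^2(U,R^2\pi_\ast\RR)$. This equals $H^2(U,\RR)$, because the trace $R^2\pi_\ast\RR\to\RR$ is surjective with kernel supported on a curve. Dually, $\xi$ is a pullback from $H^2(S,\RR)$, and $\pi_\ast(\xi H)=0$ gives $\xi=0$.

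It follows that the symmetric form $\xi\xi'\gamma$ on $N^1(X)$ has radical $\pi^\ast(\gamma^\perp)$. The image of $L\mapsto L\gamma$ is the annihilator of this radical, which is the second claim.
\end{proof}

\begin{lemma}\label{lem-ample}
If $L\in N^1(X)$ is $\pi$-ample, then for all real $s\gg0$ the class $L\gamma+sf$ is the $(n-1)$-th power of an ample $\RR$-divisor.
\end{lemma}

\begin{proof}
We may assume $n\geq3$ and $\gamma=A^{n-2}$. Consider the polynomial map
\[
G(\epsilon,L',A')=\frac{(A'+\epsilon L')^{n-1}-A'^{\,n-1}}{(n-1)\epsilon}\in N_1(X),\qquad L'\in N^1(X),\ A'\in N^1(S).
\]
We have $G(0,L',A')=L'A'^{\,n-2}$. Its derivative in $(L',A')$ at $(L,A)$ is surjective. Indeed, varying $L'$ gives every class with zero pushforward, by Lemma \ref{lem-hodge}. Varying $A'$ gives every pushforward, since $A^{n-3}:N^1(S)\to N_1(S)$ is bijective by the Hodge index theorem.

The implicit function theorem gives a continuous path $(L_\epsilon,A_\epsilon)$ through $(L,A)$ with
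\[
(A_\epsilon+\epsilon L_\epsilon)^{n-1}=(n-1)\epsilon\,L\gamma+(A_\epsilon^{n-1})f.
\]
For small $\epsilon>0$ the class $A_\epsilon+\epsilon L_\epsilon$ is ample, and $(A_\epsilon^{n-1})/\epsilon$ takes all large values.
\end{proof}

\begin{lemma}\label{lem-rational}
Given an ample $\RR$-divisor $\omega'$ and a Chern character, there is an ample divisor $\omega''$ with the following property. For sheaves of that Chern character, slope stability for $\omega'$ implies slope stability for $\omega''$, and slope semistability for $\omega''$ implies slope semistability for $\omega'$.
\end{lemma}

\begin{proof}
The $(n-1)$-th powers of ample classes form an open set. So $\omega'^{\,n-1}$ is interior to a simplex of such powers whose vertices are powers of rational classes. The sheaves of the given Chern character that are semistable at some point of this compact set form a bounded family (\cite[Proposition 6.3]{GT}, \cite[Theorem 6.8]{GRT}). A saturated subsheaf that violates stability at some point of the simplex does so at a vertex. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, such subsheaves have finitely many ranks and first Chern classes. Take $\omega''$ proportional to a rational class so close to $\omega'$ that the nonzero slope differences among these keep their signs.
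\end{proof}

\begin{definition}\label{def-adm}
Let $\omega$ be an ample $\RR$-divisor on $X$ such that $\omega^{n-1}$ has integer degree on all line bundles. Suppose $\gamma:=\pi_\ast\omega^{n-1}$ is a positive multiple of $A^{n-2}$ for an ample $\RR$-divisor $A$. By Lemma \ref{lem-hodge} we can write $\omega^{n-1}=L\gamma$, where $Lf=1$ and $L$ is unique modulo $\pi^\ast(\gamma^\perp)$. We call $\omega$ \emph{admissible} if
\[
t:=\tfrac12L^2\gamma>0.
\]
\end{definition}

\begin{remark}
Let $\omega$ be an ample divisor.

(1) If $n=2$, then $L$ is a positive multiple of $\omega$, so $\omega$ is admissible.

(2) If $n=3$, then $\gamma$ is ample by Kleiman's criterion, and $t>0$ is the only condition. Suppose $X$ is Weierstrass with section $P$, so that $P^2=-P\lambda$ with $12\lambda$ effective, and $\omega$ is proportional to $P+A'$ with $A'\in N^1(S)$. Then $A'-\lambda$ is ample. Up to scale, $\gamma=2A'-\lambda$ and $L^2\gamma=\lambda\gamma+2(A'-\lambda)^2>0$.

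(3) Let $\omega=H+sA'$ with $H$ and $A'$ ample on $X$ and $S$. Then $\omega^{n-1}$ is proportional to $\alpha_s+s'f$, where $\alpha_s\to HA'^{\,n-2}$ and $s'\to\infty$ as $s\to\infty$. For $s\gg0$ the class $\gamma_s=\pi_\ast\alpha_s$ has the required form, as this is an open condition. The map $L\mapsto L\gamma_s$ has constant rank, so $\alpha_s=L_s\gamma_s$ with $L_s\to H/(Hf)$. Up to scale $2t=L_s^2\gamma_s+2s'$. Hence $\omega$ is admissible for $s\gg0$, with $L$ being $\pi$-ample.
\end{remark}

\subsection{Numerical invariants}

Fix a very ample divisor $\Theta$ on $Y$, and write $\ch^B=e^{-B}\ch$.

\begin{lemma}\label{lem-degree}
There is a $\mathbb Q$-divisor $B$ on $X$ with $Bf=b/a$ such that, for every $\gamma\in N_1(S)$,
\[
c_1(\Psi E)\,\Theta\gamma=w\ch_2^B(E)\gamma+\lambda_1\rk E+\lambda_2\,\rho(E).
\]
Here $w=a\,\Theta f>0$, and $\lambda_1,\lambda_2$ depend on $\gamma$ but not on $E\in D(X)$.
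\end{lemma}

\begin{proof}
Let $N\in D(X)$ be the transform of $\OO_\Theta$ by the kernel of $\Psi$, read in the opposite direction. For $G\in D(S)$, the projection formula gives
\[
\chi(\Psi E\otimes\OO_\Theta\otimes\hat\pi^\ast G)=\chi(E\otimes N\otimes\pi^\ast G),
\]
with derived tensor products. Taking for $G$ a skyscraper sheaf and using \eqref{eq-rd}, we find $\ch(N)\operatorname{td}(X)=w(1-B+\cdots)$ with $Bf=b/a$. Taking for $G$ the structure sheaf of a curve, Riemann-Roch gives the formula for the class of that curve. The general case follows by linearity.
\end{proof}

From now on $\omega$ is admissible. Define
\[
h=\ch_1^B\,\omega^{n-1},\qquad y=\ch_2^B\,\gamma,\qquad q=h\rho-t\rho^2-y\rk.
\]
Since $\rho=\ch_1^Bf$, setting $\Delta=\ch_1^2-2\ch_0\ch_2$ we have
\begin{equation}\label{eq-q}
2q=\Delta\gamma-(\ch_1^B-\rho L)^2\gamma.
\end{equation}
The last term vanishes if the relative Picard number is one.

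For a real number $m>0$, put
\[
g=2tm,\qquad\delta=y-tm^2\rk,\qquad\nu=\delta/\rho.
\]
By Lemma \ref{lem-ample}, we can fix $m_0\geq1/t$ such that for every $m\geq m_0$ there is an ample $\RR$-divisor $\omega_m$ on $Y$ with
\begin{equation}\label{eq-omegam}
\omega_m^{n-1}=\Theta\gamma+a(\lambda_1+wtm^2)f.
\end{equation}
We assume $m\geq m_0$, so that $g\geq2$. By \eqref{eq-rd} and Lemma \ref{lem-degree}, the $\omega_m$-degree of $\Psi E$ is $w\delta(E)$ plus a constant multiple of $\rho(E)$. Thus \emph{$\nu$-stability in $\Ac$ is slope stability on $Y$ with respect to $\omega_m$}. Since torsion sheaves on $Y$ have nonnegative degree, we also obtain
\begin{equation}\label{eq-vert}
\delta(T)=y(T)\leq0\qquad\text{for every torsion sheaf }T\in W_1.
\end{equation}
On the other hand, $y\geq0$ on $\Coh_{\leq n-2}(X)$.

Let $\nu^+,\nu^-$ be the largest and smallest HN slopes in $\Ac$. Let $\mu_\omega^+,\mu_\omega^-$ be those of a sheaf on $X$ for $\mu_\omega:=h/\rk$, which differs from the usual slope by a constant. Torsion sheaves have slope $+\infty$, and bounds on the slopes of the zero sheaf are vacuous.

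\subsection{Slope estimates}

\begin{lemma}\label{lem-abel}
Let $E$ be a nonzero sheaf on $X$.
\begin{itemize}
\item[(a)] If $E\in W_0$ is torsion-free, then $\delta(E)\leq(\mu_\omega^+(E)-g)\rho(E)$.
\item[(b)] If $E\in W_1$ and $\mu_\omega^-(E)\geq\beta\in\RR$, then $\delta(E)\leq(\beta+g)\rho(E)$.
\item[(c)] If $E$ is slope semistable with generic factors $E_i$, then
\[
q(E)\geq t\rk E\sum_i\rk E_i\,(\mu(E_i)-\mu(E))^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_k$ be the generic factors of $E$ modulo torsion, with invariants $r_i,\rho_i,h_i,y_i,\delta_i$. The numbers $u_i=\rho_i/r_i$ decrease with $i$. Each $E_i$ is semistable for the nef polarisation $(\pi^\ast A,\dots,\pi^\ast A)$. Bogomolov's inequality holds for such polarisations \cite[Theorem 3.2]{La}, so $\Delta(E_i)\gamma\geq0$; for real $A$ this follows by continuity. By \eqref{eq-q} and Lemma \ref{lem-hodge} we get $q(E_i)\geq0$. Using $u_i^2+m^2\geq2m|u_i|$, this gives
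\begin{equation}\label{eq-factor}
y_i\leq u_ih_i-tr_iu_i^2,\qquad\delta_i\leq u_ih_i-g|\rho_i|.
\end{equation}

We claim that
\begin{equation}\label{eq-abel}
\sum_iu_i(h_i-\beta r_i)\leq0,
\end{equation}
where $\beta=\mu_\omega^+(E)$ in cases (a) and (c). This is summation by parts. In (a), the $u_i$ are positive and the initial partial sums of the $h_i-\beta r_i$ are nonpositive. In (b), the $u_i$ are nonpositive and the final partial sums are nonnegative. In (c), the initial partial sums are nonpositive and the total sum is zero.

Now (a) and (b) follow from \eqref{eq-factor} and \eqref{eq-abel}, together with \eqref{eq-vert} for the torsion subsheaf in (b). In (c) we obtain $y(E)\leq\mu_\omega(E)\rho(E)-t\sum r_iu_i^2$, which is the stated inequality.
\end{proof}

\begin{pro}\label{pro-gap}
Let $0\neq E\in\Ac$. Then $\mu_\omega^-(H^0(E))\geq\nu^-(E)+g$. If $\Psi E$ is torsion-free, then $H^{-1}(E)$ is torsion-free and $\mu_\omega^+(H^{-1}(E))\leq\nu^+(E)-g$.
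\end{pro}

\begin{proof}
Let $\beta\leq\nu^-(E)$ be real. The HN filtration gives an exact sequence
\[
0\to E'\to H^0(E)\to E''\to0,\qquad\mu_\omega^-(E')\geq\beta+g>\mu_\omega^+(E'').
\]
Suppose $E''\neq0$. Let $E_0'$ be the $W_0$-part of $E'$, and put $K=E'/E_0'$ and $I=H^0(E)/E_0'$. Then $I$ is a quotient of $E$ in $\Ac$, so $\delta(I)\geq\beta\rho(I)$. But $I$ is an extension of $E''\in W_0$ by $K\in W_1$, and $\mu_\omega^-(K)\geq\beta-g$. Lemma \ref{lem-abel} gives $\delta(E'')<\beta\rho(E'')$ and $\delta(K)\leq\beta\rho(K)$, a contradiction.

Now let $\Psi E$ be torsion-free and $\beta=\nu^+(E)$. Every nonzero subsheaf $F\subset H^{-1}(E)$ has $\rho(F)<0$, since otherwise the torsion sheaf $\Psi F[1]$ would map nontrivially to $\Psi E$. In particular $H^{-1}(E)$ is torsion-free. Take the exact sequence
\[
0\to E'\to H^{-1}(E)\to E''\to0,\qquad\mu_\omega^-(E')>\beta-g\geq\mu_\omega^+(E''),
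\]
and suppose $E'\neq0$. Let $I\subset H^{-1}(E)$ be the preimage of the $W_0$-part $E_0''$ of $E''$. Then $I[1]$ is a subobject of $E$ in $\Ac$, so $\delta(I)\geq\beta\rho(I)$. As $\rho(E')<0$, Lemma \ref{lem-abel} gives $\delta(E')<\beta\rho(E')$ and $\delta(E_0'')\leq\beta\rho(E_0'')$, again a contradiction.
\end{proof}

\section{An isomorphism of moduli stacks}

The objects that correspond to stable sheaves on $Y$ agree with stable sheaves, or their shifts, in codimension 1. Their behaviour in higher codimension is governed by the torsion class $\Zc:=W_0\cap\Coh_{\leq n-2}(X)$.

\begin{definition}
An object $E\in D(X)$ is \emph{$\Psi$-stable} (resp.\ \emph{$\Psi$-semistable}) if it has one of the following forms, with $V$ a nonzero $\mu_\omega$-stable (resp.\ semistable) sheaf:
\begin{itemize}
\item[$(-)$] $E$ has cohomology only in degrees $-1$ and $0$, with $H^{-1}(E)=V$, $H^0(E)\in\Zc$ and $\Hom(\Zc,E)=0$;
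\item[$(+)$] $E$ is a sheaf in $W_0$, its torsion subsheaf $T$ lies in $W_1\cap\Coh_{\leq n-2}(X)$, and $E/T=V$.
\end{itemize}
\end{definition}

On threefolds, objects of type $(-)$ are higher-rank relatives of the $\pi$-stable pairs of Oberdieck-Shen \cite{OS}.

Let $v$ be a Chern character of nonzero rank with $\rk\Psi v>0$. Thus either $\rk v<0$ and $\mu(v)<b/a$, or $\rk v>0$ and $\mu(v)>b/a$. Put
\[
r=|\rk v|,\qquad m=|\mu(v)-b/a|,\qquad\eta=\frac{q(v)}{rm}.
\]

\begin{theorem}\label{thm-main}
Let $\omega$ be admissible, and suppose
\begin{equation}\label{eq-range}
m\geq m_0\qquad\text{and}\qquad m>\frac{\max\{r-1,1\}}{r}\,q(v).
\end{equation}
Then there is an ample divisor $\hat\omega$ on $Y$ such that, for every $E\in D(X)$ of class $v$:
\begin{itemize}
\item[(i)] if $E$ is $\Psi$-stable, then $\Psi E$ is a $\mu_{\hat\omega}$-stable sheaf;
\item[(ii)] if $\Psi E$ is a $\mu_{\hat\omega}$-semistable sheaf, then $E$ is $\Psi$-semistable.
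\end{itemize}
If moreover $r$ is prime to $c_1(v)\omega^{n-1}$, the $\Psi$-stable objects of class $v$ form an open substack $\MM^\Psi(v)$ of the stack of complexes, and $\Psi$ induces an isomorphism
\[
\MM^\Psi(v)\overset{\sim}{\longrightarrow}\MM_{\hat\omega}(\Psi v)
\]
onto the stack of all Gieseker semistable sheaves of class $\Psi v$. These sheaves are all slope stable. In particular, $\MM^\Psi(v)$ has a projective coarse moduli space.
\end{theorem}

We prove the two implications separately, with $\omega_m$ in place of $\hat\omega$. Set $\beta=\nu(v)+g$ if $\rk v>0$, and $\beta=\nu(v)-g$ if $\rk v<0$. Consider the additive function $J=h-\beta\rk$. From $h\rho-\delta\rk=q+t\rho^2+tm^2\rk^2$ and $\rho(v)=rm$, we obtain
\begin{equation}\label{eq-J}
J(v)=\eta.
\end{equation}
For a sheaf $F$ of rank $r$ and a subsheaf $F'$, write
\[
e(F')=\rk F'\cdot h(F)-r\,h(F').
\]
This is an integer, since the terms in $B$ cancel. Likewise, a torsion sheaf has $h=0$ if it has codimension at least 2, and $h\geq1$ otherwise.

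\begin{lemma}\label{lem-heart}
Suppose $m\geq m_0$ and $\eta<1$. If $E$ is $\Psi$-semistable of class $v$, then $\eta\geq0$ and $E\in\Ac$. For type $(-)$, this holds without the condition $\Hom(\Zc,E)=0$.
\end{lemma}

\begin{proof}
For type $(+)$ we have $y(T)=0$ by \eqref{eq-vert}, so $q(v)=q(V)\geq0$. For type $(-)$ we have $q(v)=q(V)+r\,y(H^0(E))\geq q(V)\geq0$. If some generic factor of $V$ had slope greater than $b/a$, Lemma \ref{lem-abel}(c) would give $q(v)>trm^2\geq rm$, contradicting $\eta<1$. Hence $V\in W_1$.
\end{proof}

\begin{pro}\label{pro-forward}
Suppose $m\geq m_0$ and $\eta<1$. Let $E$ be $\Psi$-stable of class $v$, and assume $e(V')>(r-1)\eta$ for all $V'\subset V$ with $0<\rk V'<r$. Then $\Psi E$ is a slope stable sheaf for $\omega_m$.
\end{pro}

\begin{proof}
By Lemma \ref{lem-heart}, $\Psi E$ is a sheaf. Suppose it has torsion or is not stable. Its HN or Jordan-H\"older filtration gives an exact sequence $0\to G\to E\to Q\to0$ of nonzero objects of $\Ac$ with $\nu^-(G)\geq\nu(v)\geq\nu^+(Q)$. In particular $\Psi Q$ is torsion-free, so $Q$ is not supported in codimension 2. We apply Proposition \ref{pro-gap} to $G$ and $Q$.

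\smallskip
\noindent\emph{Type $(+)$.} Here $G$ is a sheaf with $J(G)\geq0$. The kernel of $G\to E$ is $K=H^{-1}(Q)$, which is torsion-free with $J(K)\leq-2g\rk K$. So the image $I\subset E$ satisfies $J(I)\geq2g\rk K$. On the other hand, \eqref{eq-J} gives
\[
rJ(I)=\eta\rk I-e(I).
\]
Hence $J(I)\leq\eta<1$, which forces $K=0$. Thus $G=I$ and $Q=E/I$.

If $0<\rk I<r$, the hypothesis gives $J(I)<0$, a contradiction. If $\rk I=0$, then $G\subset T$ lies in $W_0\cap W_1=0$. If $\rk I=r$, then $h(Q)=\eta-J(I)<1$, so $Q$ has codimension at least 2. All three cases are impossible.

\smallskip
\noindent\emph{Type $(-)$.} Let $V'=H^{-1}(G)$ and $V''=V/V'$. There is an exact sequence
\[
0\to V''\to H^{-1}(Q)\to H^0(G)\to H^0(E)\to H^0(Q)\to0.
\]
The sheaf $H^{-1}(Q)$ is torsion-free with $J\leq0$, and $J$ vanishes on the last two terms. Hence $J(V'')\leq-J(H^0(G))\leq0$. On the other hand $J(V)=-\eta$, so
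\[
rJ(V'')=e(V')-\eta\rk V''.
\]
It follows that $J(H^0(G))\leq\eta<1$. Since $\mu_\omega^-(H^0(G))\geq\beta+2g$, the sheaf $H^0(G)$ has codimension at least 2.

If $0<\rk V''<r$, the hypothesis gives $J(V'')>0$, a contradiction. If $\rk V''=r$, then $G\in\Zc$, contradicting $\Hom(\Zc,E)=0$. If $\rk V''=0$, then $H^{-1}(Q)=0$ and $Q$ has codimension at least 2, which was excluded.
\end{proof}

\begin{pro}\label{pro-converse}
Assume \eqref{eq-range}. If $E$ has class $v$ and $\Psi E$ is a slope semistable sheaf for $\omega_m$, then $E$ is $\Psi$-semistable.
\end{pro}

\begin{proof}
We have $\eta<1$ and $(r-1)\eta<1$. Apply Proposition \ref{pro-gap} to $E$, and note that $J(H^0(E))-J(H^{-1}(E))=\eta$.

Suppose $\rk v>0$. Then $\eta\geq2g\rk H^{-1}(E)$, so $H^{-1}(E)=0$ and $E\in W_0$. Every quotient sheaf of $E$ has $J\geq0$, so every subsheaf $E'$ has $J(E')\leq\eta$. For the torsion subsheaf $T$ this gives $h(T)<1$, so $T$ has codimension at least 2. Its $W_0$-part is zero because $\Psi E$ is torsion-free. For $0<\rk E'<r$ we get $e(E')\geq-(r-\rk E')\eta>-1$, hence $e(E')\geq0$. So $E/T$ is semistable.

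Suppose $\rk v<0$. Then $J(H^0(E))\leq\eta<1$, so as before $H^0(E)\in\Zc$. We have $\Hom(\Zc,E)=0$ because $\Psi E$ is torsion-free. The sheaf $V=H^{-1}(E)$ is torsion-free with $J(V)=-\eta$, and all its subsheaves $V'$ have $J(V')\leq0$. For $0<\rk V'<r$ this gives $e(V')\geq-\eta\rk V'>-1$. So $V$ is semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $V$ is stable, then $e(V')\geq1>(r-1)\eta$ whenever $0<\rk V'<r$. So Propositions \ref{pro-forward} and \ref{pro-converse} give (i) and (ii) for $\omega_m$, and Lemma \ref{lem-rational} supplies $\hat\omega$.

In the coprime case, $\Psi$-semistable objects of class $v$ are $\Psi$-stable. By (i) and (ii), their transforms are exactly the slope semistable sheaves of class $\Psi v$, and these are all slope stable. So they are also exactly the Gieseker semistable sheaves. These form an open substack of the stack of complexes on $Y$, whose preimage under $\Psi$ is $\MM^\Psi(v)$.
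\end{proof}

\begin{remark}
The complexes studied by Chuang-Lo \cite{CL} have $H^{-1}(E)$ reflexive and slope semistable, $H^0(E)$ 0-dimensional, and no maps from skyscraper sheaves. They are $\Psi$-semistable. Indeed, reflexivity gives $\Ext^1(\Coh_{\leq n-2}(X),H^{-1}(E))=0$, so any map from $\Coh_{\leq n-2}(X)$ to $E$ factors through a 0-dimensional sheaf.
\end{remark}

\section{Application 1: polynomial stable complexes}

In this section $n=3$, $\rk v=-r<0$ and $\mu(v)<b/a$. We first show that $\MM^\Psi(v)$ is a moduli of polynomial stable complexes. The stability we use is a limit stability in the sense of Toda \cite{To}.

\begin{theorem}\label{thm-poly}
Let $\omega$ be admissible, assume \eqref{eq-range}, and suppose $r$ is prime to $c_1(v)\omega^2$. Then there is a polynomial stability $\tau$ with heart $\Ap$ and ample class $\omega$ such that $\Psi$ induces an isomorphism
\[
\MM^\tau(v)\overset{\sim}{\longrightarrow}\MM_{\hat\omega}(\Psi v)
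\]
from the stack of all $\tau$-semistable objects of class $v$ in $\Ap$. If $\sigma$ has ample class $\omega$, then $\MM^{\sigma,\sigma^\ast}(v)$ is an open substack of $\MM^\tau(v)$.
\end{theorem}

\begin{proof}
By Section \ref{sec-poly}, the objects of $\MM^{\sigma,\sigma^\ast}(v)$ are $\Psi$-stable. So it suffices to find $\tau$ whose semistable objects of class $v$ are exactly the $\Psi$-stable ones. For $Q\in\Coh_{\leq1}(X)$ put
\[
\deg Q=\omega\ch_2(Q),\qquad\ell(Q)=\omega_m\ch_2(\Psi Q).
\]
If $y(Q)=0$, then $Q$ is supported on fibres, and otherwise $y(Q)\geq1$. If $Q\in W_1$ is nonzero, then $y(Q)=0$ by \eqref{eq-vert}, so $\ell(Q)\leq0$; also $\deg Q>0$. If $Q\in W_0$ is nonzero and $y(Q)=0$, then $\Psi Q$ has dimension exactly one, because $\Phi$ takes 0-dimensional sheaves to sheaves. So in this case $\ell(Q)$ is bounded below by a positive constant. In particular $\ell$ is positive on points. By Riemann-Roch, it is a positive multiple of $\ch_3$ plus a linear function of the numerical class $\ch_2$.

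\smallskip
\noindent\emph{Step 1.} We claim there is a constant $C$ such that
\begin{equation}\label{eq-C}
\ell(Q)\geq-C,\qquad\deg Q\leq C
\end{equation}
for every $Q\in\Zc$ of either of the following kinds:
\begin{itemize}
\item[(a)] $Q$ is a quotient of $H^0(E)$, with $E$ being $\Psi$-stable of class $v$;
\item[(b)] there is a $\Psi$-stable object $E'$ of class $v-\ch Q$.
\end{itemize}
In (a), the sheaves $H^0(E)$ form a bounded family by Theorem \ref{thm-main}. Their quotients therefore have finitely many cycle classes, and Euler characteristic bounded below.

In (b), Bogomolov's inequality for $H^{-1}(E')$ bounds $\deg Q$. The class of $E'$ has the same $r$ and $m$ as $v$, and $q(E')=q(v)-r\,y(Q)$. So it satisfies \eqref{eq-range}, and $y(Q)\leq q(v)/r$ by Lemma \ref{lem-heart}. The effective class $c_1(\Psi Q)$ has $\omega_m$-degree $w\,y(Q)$, so $c_1(\Psi E')$ takes finitely many values. By Proposition \ref{pro-forward}, $\Psi E'$ is stable for $\omega_m$. Its Bogomolov inequality bounds $\ell(Q)$ from below.

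\smallskip
\noindent\emph{Step 2.} Put $\lambda=\ell+Ny-\epsilon\deg$ with $N\gg0$ and $0<\epsilon\ll1$. By the observations above, $\lambda<0$ on nonzero sheaves in $W_1\cap\Coh_{\leq1}(X)$, and $\lambda>0$ on nonzero sheaves in $\Zc$ satisfying \eqref{eq-C}. Write $\lambda$ as a positive multiple of $\ch_3-B_1\ch_2$ with $B_1\in N^1(X)$.

For $B_2\in N^1(X)$, the heart $\Ap$ and the central charge
\[
Z(E)(z)=-\int_Xe^{-B_2-iz\omega}\ch E,\qquad z\gg0,
\]
define a polynomial stability $\tau$ \cite{Ba,To}. The phase increases with $-z\operatorname{Re}Z/\operatorname{Im}Z$. For a 1-dimensional sheaf, this quantity is $(\ch_3-B_2\ch_2)/\deg$. For the class $v$, it tends to
\[
\kappa(B_2)=\frac{3\,\omega^2(c_1(v)/\rk v-B_2)}{\omega^3}.
\]
The affine map $B_2\mapsto B_2+\kappa(B_2)\omega$ is bijective, since its linear part has eigenvalues $1$ and $-2$. Choose $B_2$ with image $B_1$. Then a sheaf $Q\in\Coh_{\leq1}(X)$ has larger phase than $v$ if $\lambda(Q)>0$, and smaller phase if $\lambda(Q)<0$.

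\smallskip
\noindent\emph{Step 3.} Let $E$ be $\Psi$-stable of class $v$. Its nonzero subobjects in $\Coh_{\leq1}(X)$ lie in $W_1$, so they have $\lambda<0$. The nonzero quotients of $H^0(E)$ have $\lambda>0$ by (a). So $E$ is $\tau$-stable by (S2).

Conversely, let $E$ be $\tau$-semistable of class $v$. Then $H^{-1}(E)$ is slope stable by (S1) and coprimality. Quotients of $H^0(E)$ have $\lambda\geq0$, so $H^0(E)\in\Zc$. If $Q\in\Zc$ is a subobject of $E$ in $\Ap$, then $E/Q$ has these two properties as well. By Lemma \ref{lem-heart}, both $E$ and $E/Q$ lie in $\Ac$, so $Q$ is also a subobject in $\Ac$. As $\Ac$ is noetherian, we can choose $Q$ maximal. Since $\Zc$ is closed under quotients and extensions in $\Ap$, we then have $\Hom(\Zc,E/Q)=0$. Thus $E/Q$ is $\Psi$-stable. If $Q\neq0$, then $\lambda(Q)>0$ by (b), contradicting semistability. Hence $E$ is $\Psi$-stable.
\end{proof}

With property (P), there is no restriction on the ample classes of $\sigma$ and $\sigma^\ast$, and the constant $m_0$ is not needed.

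\begin{theorem}\label{thm-P}
Let $\sigma,\sigma^\ast$ be any stabilities of types V2 and V3. Define $q$ using any admissible $\omega$ for which $L$ is $\pi$-ample. If
\[
b/a-\mu(v)>q(v)/r,
\]
then $\Psi$ induces an open immersion of $\MM^{\sigma,\sigma^\ast,P}(v)$ into the stack of slope stable sheaves on $Y$, for some polarisation.
\end{theorem}

\begin{proof}
For a large integer $s$, Lemma \ref{lem-ample} lets us replace $\omega$ by an admissible class with square $\omega^2+sf$. This leaves $\gamma$ and $q$ unchanged, so we still have $\eta<1$. It increases $t$ by $s$, so by \eqref{eq-omegam} we may take $m_0\leq m$ once $s$ is large.

The sheaves $V=H^{-1}(E)$, for $E$ in our stack, form a bounded family. So for the original $\omega$, the numbers $e(V')$ with $0<\rk V'<r$ are bounded below. By (P), the replacement increases each of them by at least $s$. For large $s$, therefore, every $E$ is $\Psi$-stable and satisfies the hypothesis of Proposition \ref{pro-forward}. By Lemma \ref{lem-rational}, all the sheaves $\Psi E$ are slope stable for one ample divisor. Since $\MM^{\sigma,\sigma^\ast,P}(v)$ is open in the stack of complexes, the induced morphism is an open immersion.
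\end{proof}

\section{Application 2: torsion-free sheaves}

We return to any dimension $n\geq2$. Assume that $\omega$ is admissible, that $L$ is $\pi$-ample, and that $A$ can be chosen rational; the last condition is automatic for $n\leq3$. Lemma \ref{lem-ample} provides such $\omega$ on every fibration. We may then take $A$ very ample and $L$ rational. Choose a very ample line bundle $H$ with class in $\RR_{>0}L+\pi^\ast N^1(S)$, and write $E(k)=E\otimes H^k$.

\begin{theorem}\label{thm-sheaves}
Let $v$ be a Chern character of rank $r>0$. For $k\gg0$, the class $v(k)$ satisfies \eqref{eq-range}, and the $\Psi$-(semi)stable objects of this class are exactly the $\mu_\omega$-(semi)stable sheaves. Hence, if $r$ is prime to $c_1(v)\omega^{n-1}$, the functor $E\mapsto\Psi(E(k))$ induces an isomorphism from the stack of all $\mu_\omega$-stable sheaves of class $v$ on $X$ onto $\MM_{\hat\omega}(\Psi(v(k)))$.
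\end{theorem}

We will use the following form of the boundedness theorem.

\begin{lemma}\label{lem-bdd}
Fix $0\leq i<\dim S$. Consider torsion-free sheaves on $(S,A)$ whose maximal slope is bounded above, and whose Hilbert polynomials have fixed coefficients in degrees greater than $i$. Then the coefficient in degree $i$ is bounded above.
\end{lemma}

\begin{proof}
Cut by $i$ general hyperplanes. The maximal slope stays bounded by the Grauert-M\"ulich theorem \cite[Section 3.1]{HL}, so we may assume $i=0$. On a curve the claim is clear. In higher dimension, the sheaves with bounded maximal slope, fixed rank and degree, and remaining coefficients bounded below form a bounded family \cite[Theorem 4.4]{La}. Apply this to those with $\chi\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sheaves}]
By \eqref{eq-q} we have $q(v(k))=q(v)$, so \eqref{eq-range} holds for $k\gg0$. Fix $k_0$ such that $H^j\in W_0$ for all $j\geq k_0$. Consider all sheaves $F=V\oplus T$ of class $v$, where $V$ is slope semistable and $T(k)\in W_1\cap\Coh_{\leq n-2}(X)$. We allow $T=0$. All bounds below are independent of $F$ and $k$.

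For $j\leq k-k_0$ we have $\Hom(H^{k-j}\otimes\pi^\ast A^{-l},T(k))=0$ for every $l$, so $\pi_\ast T(j)=0$. In this range, put
\[
G_j=\pi_\ast F(j)=\pi_\ast V(j),\qquad R_j=R^1\pi_\ast F(j).
\]
Then $G_j$ is torsion-free, and $\ch G_j-\ch R_j$ depends only on $v$ and $j$.

\smallskip
\noindent\emph{Step 1.} By \eqref{eq-vert} we have $y(T)=0$, so $q(V)=q(v)$. Lemma \ref{lem-abel}(c) then bounds the fibre slopes of the generic factors of $V$. In particular, $R_j$ is torsion for all $j$ beyond a uniform bound.

We claim that for fixed $j$ the maximal slope of $G_j$ is bounded above. Let $G'$ be its maximal destabilising subsheaf, and $I\neq0$ the image of $\pi^\ast G'\to V(j)$. By the Mehta-Ramanathan theorem, $G'$ is semistable on a general complete intersection curve $C\subset S$ of high degree. Let $\Gamma\subset\pi^{-1}C$ be cut out by a general member of $|H+lA|$. Here $l$ is fixed so that $(H+lA)\gamma$ is a positive combination of $\omega^{n-1}$ and $f$. The bundle $\pi^\ast G'|_\Gamma$ is semistable, so its slope is at most that of its quotient $I|_\Gamma$. Both $\mu_\omega(I)$ and $\mu(I)$ are bounded above, and the claim follows.

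\smallskip
\noindent\emph{Step 2.} We show by descending induction on $i=n-2,\dots,-1$ that there is a uniform $j_i$ with $\dim R_j\leq i$ for $j_i\leq j\leq k-k_0$. Step 1 gives the case $i=n-2$.

Suppose the claim holds for some $i\geq0$. Applying Lemma \ref{lem-bdd} to $G_{j_i}$ bounds the multiplicity of $R_{j_i}$ in dimension $i$ by a uniform integer $M$. Let $S'$ be the intersection of $i$ general members of $|A|$, and put $R_j'=R_j|_{S'}$. Then $R'_{j_i}$ has length at most $M$. Since $R^1\pi_\ast$ is right exact and commutes with base change, a section of $H$ induces a map $R'_j\to R'_{j+1}$. This map is surjective at every point over which the section vanishes on no component of the fibre.

So the support of $R'_{j+1}$ is contained in that of $R'_j$, which is finite for $j\geq j_i$. No member of a general pencil in $|H|$ contains a component of a fibre over this finite set. Thus every member induces a surjection $R'_j\to R'_{j+1}$. If the two lengths were equal and positive, the determinant would be a nonconstant binary form with no zero on $\PP^1$. Hence the lengths decrease strictly until they vanish, and $R_j'=0$ for $j\geq j_i+M$. As $S'$ meets every subvariety of dimension at least $i$, we get $\dim R_j<i$.

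\smallskip
\noindent\emph{Step 3.} Let $j=j_{-1}$ and $k>j+k_0$. Then $R_j=0$, so $\pi^\ast\pi_\ast F(j+1)\to F(j+1)$ is surjective by relative Castelnuovo-Mumford regularity. As $\pi_\ast T(j+1)=0$, we get $T=0$. Moreover, $V(k)$ is a quotient of a sum of line bundles $H^{k-j-1}\otimes\pi^\ast A^{-l}$, so $V(k)\in W_0$.

The first conclusion shows that $\Psi$-semistable objects of class $v(k)$ are torsion-free. The second shows that slope semistable sheaves of class $v(k)$ are $\Psi$-semistable. Theorem \ref{thm-main} completes the proof.
\end{proof}

\section{Optimality of the hypotheses}\label{sec-ex}

In the first three examples, $X=Y=C\times S$ with $C$ an elliptic curve, and $\Psi$ is induced by a transform of $C$. Every rational number occurs as $b/a$. We write $P=\{\mathrm{pt}\}\times S$.

\begin{example}[The bound in Theorem \ref{thm-main}]
Let $S$ be an elliptic curve not isogenous to $C$, let $\omega=P+f$, and fix $r\geq2$. There is an exact sequence $0\to U'\to U\to\OO_S\to0$, where $U'$ and $U$ are stable bundles of degree $-1$ and ranks $r-1$ and $r$. Let $Z\subset X$ consist of $k\gg0$ points in distinct fibres, and let $E\subset\pi^\ast U$ be the preimage of $I_Z$. We have
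\begin{equation}\label{eq-sharp}
0\to\pi^\ast U'\to E\to I_Z\to0.
\end{equation}
The sheaf $E$ is $\mu_\omega$-stable, since $\pi^\ast U$ is stable on every translate of $P$ and trivial on every fibre. Also
\[
q(E)=rk,\qquad q(\pi^\ast U')=0,\qquad\mu_\omega(E)-\mu_\omega(\pi^\ast U')=\frac1{r(r-1)}.
\]
Take $b/a=-(r-1)k$, so that $m=\frac{r-1}{r}q(E)$. All terms of \eqref{eq-sharp} lie in $W_0$, and $E$ is $\Psi$-stable. By \eqref{eq-J},
\[
\nu(E)-\nu(\pi^\ast U')=\frac1{r(r-1)}-\frac{q(E)}{r^2m}=0.
\]
The two transforms also have the same fibre slope, and $Y$ has Picard number two. So $\Psi E$ is not slope stable for any polarisation. For $b/a=(r-1)k$, the derived dual of \eqref{eq-sharp}, shifted by one, gives the same conclusion for type $(-)$. Thus Theorem \ref{thm-main}(i) fails at equality in the second bound of \eqref{eq-range}, for arbitrarily large $m$.
\end{example}

\begin{example}[The bound in Theorem \ref{thm-P}]
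Let $S=\PP^2$, let $A$ be a line, and choose $\omega$ with $\omega^2=PA+f$. In \eqref{eq-elem}, take $Z=C\times A$, and let $U\to M$ come from a surjection on $C$ from a stable bundle of rank $r\geq2$ and degree $d$ to a line bundle of degree $k$. Then
\[
c_1(V)=dP-A,\qquad\ch_2(V)=-kPA+\tfrac12A^2,\qquad q(V)=rk-d.
\]
For the class of $V[1]$, the hypothesis of Theorem \ref{thm-P} reads $b/a>k$. For every $b/a$ with $d/r<b/a<k$ we have $M\in W_0$, and the transform of $V$ has torsion.
\end{example}

\begin{example}[Strictly semistable sheaves]
Let $S=\PP^2$ and $\omega=P+A$. Let $C_1$ be a union of three fibres, and $C_2\subset P$ a plane cubic. They have the same Hilbert polynomial, so all twists of $I_{C_1}\oplus I_{C_2}$ by powers of $\OO_X(\omega)$ are Gieseker semistable. For large twists, the transforms of the two summands are sheaves of the same rank whose first Chern classes differ by a nonzero effective divisor. Their sum is unstable for every polarisation.
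\end{example}

\begin{example}[Admissibility]
Let $X\subset\PP^2\times\PP^2$ be a general hypersurface of bidegree $(3,3)$, with hyperplane classes $H,A$. Let $\pi$ be the second projection, and $\Psi$ any of the transforms of \cite{BM}. For $\omega=5H+A$, the classes $H$ and $A$ generate the effective cone and have degrees $33$ and $105$. So $\xi=3H-A$ has degree $-6$. Since $H^1(X,\OO_X(\xi))\cong H^2(\PP^2,\OO(-4))\neq0$, there is a nonsplit extension
\[
0\to\OO_X(\xi)\to V\to\OO_X\to0.
\]
Every line bundle contained in $V$ has degree at most $-6$, so $V$ is $\mu_\omega$-stable.

The Picard number of $Y$ is two, as it is determined by the numerical Grothendieck group. So the square of any polarisation on $Y$ is a positive multiple of $\Theta A+sf$, with $s$ bounded below. By Lemma \ref{lem-degree}, slopes of transforms are ordered as $(\ch_2^BA-\kappa\rk)/\rho$, with $\kappa$ bounded below independently of the polarisation.

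Put $P_0=(2H-A)/6$, so that $P_0f=1$, $P_0^2A=0$ and $\xi=9P_0+\frac12A$. For a line bundle $M$ with $\ch_1^B(M)=\rho P_0+xA$, the function above equals $x-\kappa/\rho$. Its value on $M(\xi)$ exceeds its value on $M$ by
\[
\frac12+\frac{9\kappa}{\rho(\rho+9)},
\]
which is positive for $|\rho|\gg0$. Hence, whenever $|d(M)|$ is large, the transform of $V\otimes M$ is unstable for every polarisation on $Y$. Since $\Delta(V\otimes M)$ is independent of $M$, Theorem \ref{thm-main} fails for this non-admissible $\omega$.
\end{example}

\begin{thebibliography}{BBH}

\bibitem[BBH]{BBH} C. Bartocci, U. Bruzzo and D. Hern\'andez Ruip\'erez, \emph{Fourier-Mukai and Nahm Transforms in Geometry and Mathematical Physics}, Progr. Math. 276, Birkh\"auser, 2009.

\bibitem[Ba]{Ba} A. Bayer, \emph{Polynomial Bridgeland stability conditions and the large volume limit}, Geom. Topol. 13 (2009).

\bibitem[Br]{Br} T. Bridgeland, \emph{Fourier-Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998).

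\bibitem[BM]{BM} T. Bridgeland and A. Maciocia, \emph{Fourier-Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. 11 (2002).

\bibitem[CL]{CL} W.-Y. Chuang and J. Lo, \emph{Stability and Fourier-Mukai transforms on higher dimensional elliptic fibrations}, arXiv:1307.1845.

\bibitem[GRT]{GRT} D. Greb, J. Ross and M. Toma, \emph{Variation of Gieseker moduli spaces via quiver GIT}, Geom. Topol. 20 (2016).

\bibitem[GT]{GT} D. Greb and M. Toma, \emph{Compact moduli spaces for slope-semistable sheaves}, Algebr. Geom. 4 (2017).

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[La]{La} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

\bibitem[Li]{Li} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).

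\bibitem[Lo1]{Lo1} J. Lo, \emph{Stability and Fourier-Mukai transforms on elliptic fibrations}, arXiv:1206.4281.

\bibitem[Lo2]{Lo2} J. Lo, \emph{Fourier-Mukai transforms of slope stable torsion-free sheaves on Weierstrass elliptic threefolds}, arXiv:1710.03771.

\bibitem[LM]{LM} J. Lo and C. Martinez, \emph{Geometric stability conditions under autoequivalences and applications: elliptic surfaces}, arXiv:2210.01261.

\bibitem[MP]{MP} A. Maciocia and D. Piyaratne, \emph{Fourier-Mukai transforms and Bridgeland stability conditions on abelian threefolds}, Algebr. Geom. 2 (2015).

\bibitem[OS]{OS} G. Oberdieck and J. Shen, \emph{Curve counting on elliptic Calabi-Yau threefolds via derived categories}, arXiv:1608.07073.

\bibitem[To]{To} Y. Toda, \emph{Limit stable objects on Calabi-Yau 3-folds}, Duke Math. J. 149 (2009).

\bibitem[Yo]{Yo} K. Yoshioka, \emph{Stability and Fourier-Mukai transforms on an elliptic surface}, arXiv:2604.26204.

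\end{thebibliography}

\end{document}
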